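# Quark charge screening from heavy meson decays: transition moments, M1 widths and state mixing of charmed baryons

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the screening of quark charge in charmed baryons instead of fitting it. We prove that arbitrary one- and two-body currents reduce to a single screening matrix, so that the moment of a quark with two different spectators is the mean of its moments with identical spectators. Diquark-antiquark symmetry relates the charm entries of this matrix to $D^*\to D\gamma$. The resulting relation for $\Sigma_c^{(*)}\to\Lambda_c\gamma$ includes the $1/N_c$ correction to the large-$N_c$ equality of light and heavy baryon couplings. Its axial counterpart reproduces the measured $\Sigma_c^*$ and $\Sigma_b^*$ couplings to 5% and 6%, where the leading order misses by 11–24%. We predict the magnetic moments and M1 widths of the ground-state charmed baryons with estimated uncertainties. Finally, we derive a sum rule that gives the $\Xi_c-\Xi_c'$ mixing angle from three M1 amplitudes for any screening. We find $\mu_{\Xi_c^+}-\mu_{\Lambda_c^+}=+0.04(6)\,\mu_N$, in place of the earlier $-0.16\,\mu_N$.

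## I. Introduction

This year LHCb completed the spin-$\frac12$ multiplet of charmed baryons by observing $\Xi_{cc}^+$ and $\Omega_{cc}^+$ [1]. Their spin-$\frac32$ partners are expected to decay radiatively, as $\Xi_c'$ and $\Omega_c^*$ do. No magnetic moment or M1 width of these baryons has been measured, although spin precession in bent crystals may give access to $\Lambda_c^+$ and $\Xi_c^+$ [2].

Mohan *et al.* [3] calculated these quantities in the screened quark charge scheme (SQCS) [4]. They assume symmetric screening, fit its charm parameter to model estimates of charmed baryon moments, and use a $\Xi_c-\Xi_c'$ mixing angle of $3.7^\circ$. Two treatments of the same input give $0.021$ and $0.155$ for the charm parameter.

Other approaches also need a calibration. The bag model (BM) uses adjusted scale factors [5], and heavy baryon chiral perturbation theory (HB$\chi$PT) is fitted to lattice moments [6]. Large-$N_c$ symmetry equates light and heavy baryon couplings up to an undetermined $1/N_c$ term [7]. The pion mean-field approach models this term by a rescaling and omits the charm current [8]. Lattice QCD has recently given continuum values for the $\Sigma_c$ and $\Omega_c$ moments [9], while the available transition results use one lattice spacing [10].

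We build on the operator expansions for light baryons [11, 12], the exchange currents of Glozman and Riska [13], and diquark-antiquark symmetry [14], which Hu and Mehen applied to doubly charmed M1 decays [15]. To our knowledge, three results are new:

- the determination of singly heavy baryon couplings from light baryon and heavy meson couplings, Eqs. (11) and (12);
- the $1/m_c$ matching of the light-quark current, Eq. (6);
- the mixing sum rule, Eq. (15).

Sections II–IV contain the formalism, and Section V tests it and gives the predictions. Mixing is treated in Section VI, and Section VII concludes. The appendices deal with three-spin terms and sum rules.

## II. Screened Quark Moments

We label the ground states by the symmetric spin-flavor states of three quarks. Gluons and sea quarks are absorbed into effective operators, and an $n$-body operator carries a factor $N_c^{1-n}$ [11, 12]. Our main approximation is to drop three-body operators.

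*Every one- plus two-body magnetic moment operator, with arbitrary flavor breaking and including flavor exchange, acts on these states as*

$$
\boldsymbol\mu=\sum_{i=1}^3 g_i\,\boldsymbol\sigma_i,\qquad g_{a|bd}=\tfrac12\,(G_{ab}+G_{ad}). \tag{1}
$$

Here $g_{a|bd}$ belongs to a quark of flavor $a$ with spectators of arbitrary flavors $b$ and $d$, and $G$ is a real matrix.

To prove this, note that $\sum_i o_i=\frac12\sum_{i<j}(o_i+o_j)$, so it suffices to consider a pair operator. Only its restriction to symmetric two-quark states matters. It conserves the number of quarks of each flavor, and hence acts separately on each flavor content $ab$.

For $a=b$ the pair has spin 1, and the Wigner-Eckart theorem leaves only $\boldsymbol\sigma_1+\boldsymbol\sigma_2$. For $a\neq b$ the states are those of two distinguishable spins. A Hermitian vector operator then has one real $1\to1$ and one complex $1\to0$ reduced matrix element. It is therefore a real combination of $\boldsymbol\sigma_a$, $\boldsymbol\sigma_b$ and $\boldsymbol\sigma_a\times\boldsymbol\sigma_b$. The last is even under time reversal, whereas $\boldsymbol\mu$ is odd. The pair operator is thus $\frac12(G_{ab}\boldsymbol\sigma_a+G_{ba}\boldsymbol\sigma_b)$, and the sum over pairs gives (1).

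Since $G_{ab}=g_{a|bb}$, Eq. (1) is a *midpoint rule*. The screening of Ref. [3], at fixed quark masses, is the special case $G_{ab}=(e_a+2\alpha_{ab}e_b)/2m_a$ with $\alpha_{ab}=\alpha_{ba}$. The first-order hyperfine shift of the quark mass is also included if it is treated as an operator, because $\{\boldsymbol\sigma_i,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\}=2\boldsymbol\sigma_j$.

We use the $J_z=\frac12$ states

$$
B=\frac{\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow}{\sqrt2},\quad
B'=\frac{2\uparrow\uparrow\downarrow-\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow}{\sqrt6},\quad
B^*=\frac{\uparrow\uparrow\downarrow+\uparrow\downarrow\uparrow+\downarrow\uparrow\uparrow}{\sqrt3},
$$

and quote $\mu_{B^*}$ at $J_z=\frac32$. With $g_\pm=g_1\pm g_2$, we obtain

$$
\begin{gathered}
\mu_B=g_3,\qquad \mu_{B'}=\tfrac13(2g_+-g_3),\qquad \mu_{B^*}=g_++g_3,\\
\mu_{B'\to B}=-\tfrac{1}{\sqrt3}\,g_-,\qquad \mu_{B^*\to B}=\sqrt{\tfrac23}\,g_-,\qquad \mu_{B^*\to B'}=\tfrac{\sqrt2}{3}(g_+-2g_3).
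\end{gathered}\tag{2}
$$

For flavor content $aab$ only $B'$ and $B^*$ exist, and we call their moments $\mu(aab)$ and $\mu^*(aab)$. Then $\mu^*(aaa)=3G_{aa}$ and $3\mu(aab)=2G_{aa}+2G_{ab}-G_{ba}$, so that

$$
T_{ab}\equiv G_{ab}-G_{ba}=\mu(aab)-\mu(bba)-\tfrac23(G_{aa}-G_{bb}), \tag{3}
$$

$$
S_{ab}\equiv G_{ab}+G_{ba}=3[\mu(aab)+\mu(bba)]-2(G_{aa}+G_{bb}). \tag{4}
$$

## III. Charm Quark as Spectator

For $q=u,d,s$, the entries $G_{qc}$ and $G_{cq}$ can be read from the $ccq$ baryons. A compact $cc$ pair is a color antitriplet, like a $\bar c$ antiquark. In the static limit both carry the same light cloud [14], which has spin $\frac12$ and magnetic moment $a_q\boldsymbol\sigma_q$.

At order $1/m_c$ the antiquark perturbs the cloud by $(K+\boldsymbol\sigma_{\bar c}\cdot\mathbf C)/m_c$, where $K$ and $\mathbf C$ are the kinetic and chromomagnetic operators. The pair has mass $2m_c$, and each of its quarks carries half of the antitriplet color generator. For a pointlike pair the perturbation is therefore [16]

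$$
\frac{K+(\boldsymbol\sigma_1+\boldsymbol\sigma_2)\cdot\mathbf C}{2m_c}, \tag{5}
$$

with the same $K$ and $\mathbf C$.

In first-order perturbation theory $K$ can only rescale the term in $\boldsymbol\sigma_q$. The correction from $\mathbf C$ is linear in the heavy spin. It must be proportional to that spin, because the cross product with $\boldsymbol\sigma_q$ is again excluded by time reversal. The intermediate states of the cloud are the same in the two hadrons, so both coefficients are halved in the baryon. Adding the charm spin moment $\mu_c$ gives

$$
\begin{aligned}
\boldsymbol\mu(\bar cq)&=(a_q+\kappa_q)\,\boldsymbol\sigma_q+(\eta_q-\mu_c)\,\boldsymbol\sigma_{\bar c},\\
\boldsymbol\mu(ccq)&=(a_q+\tfrac12\kappa_q)\,\boldsymbol\sigma_q+(\mu_c+\tfrac12\eta_q)(\boldsymbol\sigma_1+\boldsymbol\sigma_2),
\end{aligned}\tag{6}
$$

where $\kappa_q$ and $\eta_q$ are of order $1/m_c$.

The vector to pseudoscalar transition moment of the meson is $A_q=a_q+\kappa_q-\eta_q+\mu_c$. Comparing (6) with (1), with $G_{cc}=\mu_c$, we find

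$$
G_{cq}=\mu_c+\eta_q,\qquad G_{qc}=A_q-\mu_c+\eta_q-\tfrac12\kappa_q. \tag{7}
$$

In the numerical work we set $\eta_q=e_q\eta$. We omit $\kappa_q/2$ and the finite size of the pair. By (1), these two omissions enter singly charmed baryons with a further factor $\frac12$.

Equations (2) and (6) also give

$$
\mu_{ccq^*\to ccq}=\sqrt2\,\left[\mu(ccq)-\tfrac13\mu^*(ccq)\right]. \tag{8}
$$

This relation is familiar from the additive quark model. The derivation of (6) did not use the two-body approximation, so (8) holds in the heavy diquark expansion of QCD through order $1/m_c$.

## IV. Magnetic Properties of Baryons

With moments in units of $\mu_N$ and photon momentum $\omega$, the M1 widths of a baryon of spin $J$ and of a vector meson are

$$
\Gamma=\frac{\alpha\omega^3}{M_p^2}\,\frac{2}{2J+1}\,|\mu|^2,\qquad
\Gamma_{V\to P\gamma}=\frac{\alpha\omega^3}{3M_p^2}\,A^2. \tag{9}
$$

**Charm entries.** The measured $D^{*+}$ width and the $D^*$ branching fractions [17] give $\Gamma_{D^{*+}\to D^+\gamma}=1.33(33)$ keV. With isospin symmetry for $D^*\to D\pi$, they also give $\Gamma_{D^{*0}\to D^0\gamma}=19.5(9)$ keV.

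We take $\Gamma_{D_s^*\to D_s\gamma}=0.0549(54)$ keV [18], the signs of $A_q$ [19], and $\Gamma_{J/\psi\to\eta_c\gamma}=2.22$ keV [20] from lattice QCD. The last decay has $A=2\mu_c$, and we allow $\pm0.03$ in $\mu_c$ for binding effects. The small coefficient $\eta$, obtained in Section V A, is the only input taken from charmed baryon moments.

**Light entries.** Isospin symmetry and the neglect of disconnected loops imply $G_{ab}=x\,e_a+y\,e_b$ for the $u,d$ entries. Thus $G_{uu}=-2G_{dd}$ and $S_{ud}=G_{uu}+G_{dd}$. Equations (3) and (4) then give

$$
G_{uu}=2(\mu_p+\mu_n),\qquad T_{ud}=-\mu_p-3\mu_n. \tag{10}
$$

Further, $G_{ss}=\mu_{\Omega^-}/3$, and $T_{us}$ and $T_{ds}$ follow from (3).

Equation (4) triples any three-body contamination of the hyperon moments. We therefore take $S_{qs}=G_{qq}+G_{ss}$, which amounts to equal spacing of the decuplet moments. This additional assumption gives $(S_{us},S_{ds})=(1.09,-1.55)$, whereas (4) gives $(1.45,-2.33)$. Apart from mixing, the choice affects only the $\Xi_c'$ and $\Xi_c^*$ moments and $\Xi_c^*\to\Xi_c'$.

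**Table I.** Inputs (in $\mu_N$).

| Light sector | Value | Charm sector | Value |
|---|---|---|---|
| $G_{uu}=-2G_{dd}$ | 1.760 | $A_u$ | 1.66(4) |
| $G_{ss}$ | −0.673(17) | $A_d$ | −0.44(6) |
| $T_{ud}$ | 2.946 | $A_s$ | −0.09(1) |
| $T_{us}$ | 2.086(20) | $\mu_c$ | 0.38(3) |
| $T_{ds}$ | −0.372(27) | $\eta$ | 0.07(5) |

For light flavors $a,b$ bound to a charm quark, Eq. (1) gives $2g_-=T_{ab}+G_{ac}-G_{bc}$. Inserting (7), we arrive at our main relation:

$$
\boxed{\;-\sqrt3\,\mu_{B'\to B}=\sqrt{\tfrac32}\,\mu_{B^*\to B}=\tfrac12\left[T_{ab}+A_a-A_b+(e_a-e_b)\eta\right]\;} \tag{11}
$$

The charm quark moment cancels, and no quark mass appears. For $\Sigma_c^{(*)}\to\Lambda_c$ the right side is

$$
\tfrac12(A_u-A_d-\mu_p-3\mu_n+\eta)=2.56,
$$

to which $\eta$ contributes 1.4%.

In the $1/N_c$ expansion, the isovector coupling of a baryon with $N_h$ heavy quarks has the form $c_0+c_1N_h/N_c+\mathcal O(1/N_c^2)$. The large-$N_c$ equality of Ref. [7] keeps $c_0$. Equation (11) also fixes $c_1$, by interpolating between $N_h=0$ and $N_h=2$.

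## V. Numerical Results and Discussions

Table II lists the effective moments that follow from (1), (7) and Table I. Tables III and IV give our predictions, including the mixing of Section VI. We first examine the accuracy of the method.

### A. Tests of the Midpoint Rule

**i.** The derivation of (11) applies equally to the spatial axial current, where it can be tested against experiment. With $\Delta u=2F$ and $\Delta d=F-D$, the replacements are $\mu_p\to F+D/3$, $\mu_n\to-2D/3$, and $A_u-A_d\to g_H$, the heavy meson axial coupling. Dropping the analog of $\eta$, we obtain

$$
\gamma=\tfrac16(5D-3F)+\tfrac12\,g_H. \tag{12}
$$

The couplings are normalized by [21]

$$
\Gamma_{\Sigma_Q^{(*)}\to\Lambda_Q\pi}=\frac{\gamma^2p^3}{3\pi f^2}\frac{M_f}{M_i},\qquad
\Gamma_{D^{*+}\to D^0\pi^+}=\frac{g_H^2p^3}{6\pi f^2}\frac{M_f}{M_i},
$$

with $f=130.2$ MeV. We use $F=0.463(8)$ and $D=0.804(8)$ [22]. For charm the $D^{*+}$ width gives $g_H=0.565(7)$, and for bottom we use the static lattice value $0.492(29)$ [23]. The measured widths of $\Sigma_c^{++}$, $\Sigma_c^{*++}$, $\Sigma_b^+$ and $\Sigma_b^{*+}$ are 1.89, 14.78, 5.0 and 9.4 MeV [17].

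| $\gamma$ | Leading order | Eq. (12) | From $\Sigma_Q^*$ | From $\Sigma_Q$ |
|---|---|---|---|---|
| charm | 0.76–0.80 | 0.72(1) | 0.687(8) | 0.67(3) |
| bottom | 0.76–0.80 | 0.68(2) | 0.647(17) | 0.63(3) |

The leading-order range spans the two usual matchings, $\gamma=3(F+D)/5$ and $\gamma=D$. Without any heavy baryon input, Eq. (12) reduces the discrepancy by a factor of about two to four. It also reproduces the decrease from charm to bottom.

**ii.** Can *et al.* [24] computed the connected $s$ and $c$ currents separately in the $sss$, $ssc$, $scc$ and $ccc$ baryons. Let $X_n$ and $X_n^*$ be the contribution per quark of unit charge in the spin-$\frac12$ and spin-$\frac32$ baryon with $n$ quarks of the probed flavor. Equations (1) and (2) require

$$
X_2^*=\tfrac12(X_3^*+X_1^*),\qquad X_2=\tfrac16(2X_3^*+X_1^*-3X_1). \tag{13}
$$

| Current | $X_3^*$ | $X_1^*$ | $X_1$ | $X_2^*$: predicted / lattice | $X_2$: predicted / lattice |
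|---|---|---|---|---|---|
| $s$ | 1.533(55) | 1.408(29) | −0.402(17) | 1.471(31) / 1.453(36) | 0.947(21) / 0.979(47) |
| $c$ | 0.338(2) | 0.358(8) | −0.092(6) | 0.348(4) / 0.352(4) | 0.218(3) / 0.216(3) |

All four relations hold within one combined standard deviation, with the errors treated as independent.

**iii.** In the same data, the part of a current that follows the spin of the other flavor is $X_1+X_1^*/3$. For the strange current this gives $\eta=0.067(20)$. We enlarge its error in Table I because only one lattice spacing was used.

In SQCS notation the data give $\alpha_{cs}=0.10(3)$ and $\alpha_{sc}=0.009(2)$. They therefore disfavor the symmetric screening assumed in Ref. [3].

**iv.** The following light baryon quantities were not used as inputs. The $\Delta$ entry is obtained from its radiative width, $700(60)$ keV, through (9). The other experimental values are those quoted in Ref. [3].

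| | $\Lambda$ | $\Sigma^0\to\Lambda$ | $\Delta^+\to p$ | $\Sigma^{*0}\to\Lambda$ | $\Sigma^{*+}\to\Sigma^+$ |
|---|---|---|---|---|---|
| This work | −0.55 | −1.59 | 2.71 | 2.24 | 2.05 |
| SQCS | −0.52 | −1.52 | 2.19 | 2.02 | 1.89 |
| Experiment | −0.613(4) | −1.61(8) | 3.12(13) | 2.75(25) | 3.17(36) |

All five improve on SQCS, although we use five light magnetic inputs where SQCS fits two parameters. The decuplet transitions remain low and need the three-spin operators included in Ref. [12]. In charmed baryons such operators contain the charm spin and are suppressed by $1/m_c$. Their effect on (11) through the nucleon input is about 5% (Appendix A).

Guided by these comparisons, we add the following uncertainties in quadrature to the input errors:

- $0.08(|g_1|+|g_2|)$ on $g_\pm$ in singly charmed baryons;
- 20% on $G_{qc}$ in doubly charmed baryons, since (5) predicts a hyperfine splitting of 106 MeV against about 83 MeV on the lattice [25];
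- half the difference between the two determinations of $S_{qs}$;
- $1.5^\circ$ on the mixing angle.

These are estimates of the omitted terms, not rigorous bounds.

### B. Magnetic Moments

**i.** The meson data give $G_{uc}=1.33$, well below $G_{uu}=1.76$. A charm spectator thus reduces the $u$ quark moment, and $\mu_{\Sigma_c^{++}}$ falls from the SQCS value 2.37 to 1.92(17).

**ii.** Our $\Sigma_c^{++}$, $\Sigma_c^+$, $\Sigma_c^0$ and $\Omega_c^0$ moments all lie closer than those of SQCS to the extrapolated lattice values $1.32(13)$, $0.206(50)$, $-0.793(76)$ and $-0.746(46)$ [9].

A discrepancy remains, however. For $\mu_{\Sigma_c^{++}}-\mu_{\Sigma_c^0}$ we find $3.18(26)$, against 3.66 in SQCS, 3.59 in BM and 3.39 in the mean-field approach. The lattice gives $2.76(16)$ on its physical pion mass ensemble and $2.10(20)$ after extrapolation. The latter is about three standard deviations below our value, and we do not resolve this difference.

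### C. Transition Moments and Radiative Decay Widths

**i.** Equation (11) gives $\Gamma_{\Sigma_c^+\to\Lambda_c^+\gamma}=75(12)$ keV and $\Gamma_{\Sigma_c^{*+}\to\Lambda_c^+\gamma}=193(32)$ keV. These agree with SQCS, but now follow from nucleon and $D^*$ data. The two transitions to $\Xi_c^+$ have widths about 20% below SQCS.

**ii.** The doubly charged channels change more. The $\Sigma_c^{*++}\to\Sigma_c^{++}\gamma$ width drops by 40%, and the $\Xi_{cc}^{*++}\to\Xi_{cc}^{++}\gamma$ width by about 60%.

**iii.** The very small lattice widths of doubly charmed baryons were left unexplained in Ref. [3]. The moments $\mu_{\Omega_{cc}}=0.403(7)$ and $\mu_{\Omega_{cc}^*}=0.000(10)$ of Ref. [24], inserted in (8), give a transition moment of $0.57(1)$. At $\omega\simeq70$ MeV, appropriate to that simulation, the width is 0.46 keV. The direct result of the same group is 0.056 keV [10]. The two calculations are thus incompatible through order $1/m_c$, independently of any quark model.

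## VI. State Mixing in $\Xi_c$ Baryons

The physical spin-$\frac12$ states are $\mathscr B=B\cos\theta+B'\sin\theta$ and $\mathscr B'=-B\sin\theta+B'\cos\theta$. From their moments we form

$$
Z=\tfrac12(\mu_{\mathscr B}-\mu_{\mathscr B'})+i\,\mu_{\mathscr B'\to\mathscr B},\qquad
W=\mu_{B^*\to\mathscr B'}+i\,\mu_{B^*\to\mathscr B}.
$$

*For every operator of the form (1) and every $\theta$,*

$$
\mu_{\mathscr B}+\mu_{\mathscr B'}=\tfrac23\,\mu_{B^*}, \tag{14}
$$

$$
\boxed{\;W=-\sqrt2\,e^{3i\theta}Z\;} \tag{15}
$$

At $\theta=0$, Eq. (2) gives (14), together with $Z_0=-\frac13(g_+-2g_3)-ig_-/\sqrt3$ and $W_0=-\sqrt2Z_0$. The left side of (14) is a trace and does not change under the rotation. The traceless part of the spin-$\frac12$ moment matrix rotates as $Z=e^{-2i\theta}Z_0$, and the transition moments rotate as $W=e^{i\theta}W_0$. This proves (15).

The imaginary part of $e^{-3i\theta}W=-\sqrt2Z$ contains only decay amplitudes:

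$$
\sqrt2\,\mu_{\mathscr B'\to\mathscr B}=\mu_{B^*\to\mathscr B'}\sin3\theta-\mu_{B^*\to\mathscr B}\cos3\theta. \tag{16}
$$

Hence three M1 widths determine $\theta$, up to discrete ambiguities, without any knowledge of the screening.

The angle can also be obtained from masses in the same two-body approximation. The interaction $\sum b_{ij}\,\mathbf s_i\cdot\mathbf s_j$ has the $B$–$B'$ matrix element $-\frac{\sqrt3}{4}(b_{qc}-b_{sc})$, where now $q=u,d$. It splits the two $aac$ baryons by $\frac32b_{ac}$. Therefore

$$
\sin2\theta=\frac{(M_{\Sigma_c^*}-M_{\Sigma_c})-(M_{\Omega_c^*}-M_{\Omega_c})}{\sqrt3\,(M_{\Xi_c'}-M_{\Xi_c})}=\frac{64.6-70.7}{\sqrt3\times109.4}, \tag{17}
$$

which gives $\theta=-0.92(14)^\circ$. This formula is equivalent to one of Franklin [26].

### A. Effect of State Mixing

**i.** The value $+3.7^\circ$ [3, 27] assumes $b_{ij}\propto1/m_im_j$. That assumption would give $M_{\Omega_c^*}-M_{\Omega_c}=43$ MeV instead of 70.7 MeV. The hyperfine terms tabulated in Ref. [3] themselves have $b_{sc}>b_{uc}$ and imply a negative angle.

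The magnitude of (17) is close to the lattice values $1.2(1)^\circ$ and $0.81(5)(20)^\circ$ [28]. A recent potential model gives $2.4^\circ$–$3.1^\circ$ [29].

**ii.** Three-body forces could make $b_{ac}$ depend on the other light quark. To estimate this, let $b_{ac}$ gain a factor $r$ when $a$ is strange and a factor $r'$ when the other quark is strange. Baryon masses give $rr'=70.7/64.6$, and the $D_s$ and $D$ hyperfine splittings suggest $r=143.8/141.3$. The angle then becomes $+0.6^\circ$. We take this shift as the theoretical uncertainty. The smallness of $\theta$ survives this variation, but its sign does not.

**iii.** The large reduction of $\mu_{\Xi_c^+}$ found in SQCS and BM disappears. We predict

$$
\mu_{\Xi_c^+}-\mu_{\Lambda_c^+}=+0.04(6),\qquad \mu_{\Xi_c^+}-\mu_{\Xi_c^0}=+0.08(7),
$$

whereas SQCS gives $-0.16$ and $-0.17$. The first difference is independent of $\mu_c$ and $\eta$ at $\theta=0$. For the second, lattice QCD gives $+0.04(3)$ [30]. The same simulation gives $\Xi_c'^+$ and $\Xi_c'^0$ widths of 5.5 and 0.002 keV, which are below ours.

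**iv.** The neutral decays are the most sensitive to (16). The ratio of $\Gamma/\omega^3$ for $\Xi_c'^0\to\Xi_c^0\gamma$ to that for $\Xi_c^{*0}\to\Xi_c^0\gamma$ is 1.4 at our central inputs, and 0.8 at $\theta=+0.6^\circ$. It is 0.17 in SQCS and 0.04 in BM.

## VII. Summary and Conclusions

We have replaced the fitted screening of quark charge by the most general two-body current and determined its charm entries mainly from meson decays. Our conclusions are as follows.

- The midpoint rule (1) and the mixing sum rule (15) are exact for all two-body currents. Equations (6) and (8) hold through order $1/m_c$ for a compact diquark.
- Equations (11) and (12) carry the relation between light and heavy baryon couplings one order further in $1/N_c$. Measured pion decays confirm the improvement, and flavor-separated lattice moments satisfy the midpoint rule.
- The six sextet to antitriplet widths, and all the other M1 widths, follow without a fit. The four largest have estimated uncertainties of about 16%.
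- The measured masses imply a mixing angle of about one degree or less in magnitude. We expect nearly equal $\Lambda_c^+$ and $\Xi_c^+$ moments, contrary to Refs. [3, 5].
- Our truncation errors are estimates. The light decuplet transitions remain too low, and the extrapolated lattice $\Sigma_c$ moments and the lattice $\Xi_c'$ widths lie below our values.

## Appendix A: Three-Spin Terms

With isospin symmetry and connected currents, the general operator for $N$ and $\Delta$ is

$$
\boldsymbol\mu=\sum_i\boldsymbol\sigma_i\Big\{g\,e_i+b\,(e_j+e_k)+\big[h\,e_i+h'(e_j+e_k)\big]\,\boldsymbol\sigma_j\cdot\boldsymbol\sigma_k\Big\}.
$$

On spin-$\frac32$ states $\boldsymbol\sigma_j\cdot\boldsymbol\sigma_k=1$. In $B'$ we have $\langle\sigma_{1z}\,\boldsymbol\sigma_2\cdot\boldsymbol\sigma_3\rangle=-\frac73$ and $\langle\sigma_{3z}\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\rangle=-\frac13$. It follows that

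$$
\begin{aligned}
\mu_p&=g-3h-2h', & \mu_n&=-\tfrac23(g-b)+\tfrac43(h-h'),\\
\mu_{\Delta^+}&=g+h+2(b+h'), & \mu_{\Delta^+\to p}&=\tfrac{2\sqrt2}{3}(g-b+h-h').
\end{aligned}
$$

The quantity that enters (11) is $T_{ud}/2=g/2-b$. Eliminating $h$ and $h'$ gives

$$
\tfrac12T_{ud}=-\tfrac1{12}\mu_p-\tfrac5{12}\mu_n-\tfrac5{36}\mu_{\Delta^+}+\tfrac{\sqrt2}{3}\mu_{\Delta^+\to p}.
$$

With $\mu_{\Delta^+}=\frac12\mu_{\Delta^{++}}=3.07(26)$ and $\mu_{\Delta^+\to p}=3.12(13)$, this is $1.61(7)$ instead of 1.47. The right side of (11) changes by 5%.

## Appendix B: Magnetic Moment Sum Rules

Four flavors give 40 magnetic moments and 24 transition moments. The 16 entries of $G$ can be recovered from them through $\mu^*(aaa)=3G_{aa}$, (3) and (4). There are therefore exactly 48 independent linear sum rules in the unmixed basis.

Each of the six flavor pairs gives four of them. Two are Eq. (8) with $ccq$ replaced by $aab$ and by $bba$. The other two are

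$$
3[\mu^*(aab)-\mu^*(bba)]=\mu^*(aaa)-\mu^*(bbb),
$$

$$
6[\mu(aab)+\mu(bba)]=\mu^*(aaa)+\mu^*(aab)+\mu^*(bba)+\mu^*(bbb).
$$

The remaining 24 are the six equations (2) for each of the four sets of three different flavors, with the $g_i$ eliminated through (1), (3) and (4).

**Table II.** Effective quark moments (in $\mu_N$).

| | $uuc$ | $udc$ | $ddc$ | $usc$ | $dsc$ | $ssc$ | $ccu$ | $ccd$ | $ccs$ |
|---|---|---|---|---|---|---|---|---|---|
| $g_+$ | 3.086 | 0.682 | −1.723 | 0.960 | −1.445 | −1.167 | 0.807 | 0.737 | 0.737 |
| $g_-$ | 0 | 2.558 | 0 | 1.953 | −0.361 | 0 | 0 | 0 | 0 |
| $g_3$ | 0.427 | 0.392 | 0.357 | 0.392 | 0.357 | 0.357 | 1.327 | −0.843 | −0.493 |

**Table III.** Magnetic moments (in $\mu_N$). SQCS values are for the charm parameter 0.021 and include mixing.

| Baryon | This work | SQCS [3] | Baryon | This work | SQCS [3] |
|---|---|---|---|---|---|
| $\Lambda_c^+$ | 0.39(3) | 0.38 | | | |
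| $\Xi_c^+$ | 0.43(7) | 0.22 | | | |
| $\Xi_c^0$ | 0.35(4) | 0.39 | | | |
| $\Sigma_c^{++}$ | 1.92(17) | 2.37 | $\Sigma_c^{*++}$ | 3.51(26) | 3.99 |
| $\Sigma_c^+$ | 0.32(14) | 0.54 | $\Sigma_c^{*+}$ | 1.07(21) | 1.34 |
| $\Sigma_c^0$ | −1.27(10) | −1.30 | $\Sigma_c^{*0}$ | −1.37(15) | −1.32 |
| $\Xi_c'^+$ | 0.47(14) | 0.85 | $\Xi_c^{*+}$ | 1.35(18) | 1.55 |
| $\Xi_c'^0$ | −1.08(15) | −1.18 | $\Xi_c^{*0}$ | −1.09(23) | −1.12 |
| $\Omega_c^0$ | −0.90(7) | −0.97 | $\Omega_c^{*0}$ | −0.81(10) | −0.86 |
| $\Xi_{cc}^{++}$ | 0.10(10) | −0.11 | $\Xi_{cc}^{*++}$ | 2.13(28) | 2.54 |
| $\Xi_{cc}^+$ | 0.77(8) | 0.79 | $\Xi_{cc}^{*+}$ | −0.11(18) | 0.00 |
| $\Omega_{cc}^+$ | 0.66(6) | 0.70 | $\Omega_{cc}^{*+}$ | 0.24(11) | 0.24 |
| | | | $\Omega_{ccc}^{++}$ | 1.14(9) | 1.18 |

**Table IV.** Transition moments (in $\mu_N$) and M1 widths (in keV), with $\omega$ in MeV. Upper limits correspond to one standard deviation in the moment. The last three photon momenta are unmeasured and are those implied by Ref. [3]. BM values are as quoted there.

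| Transition | $\omega$ | $\mu$ | $\Gamma$ | SQCS [3] | BM [5] | HB$\chi$PT [6] |
|---|---|---|---|---|---|---|
| $\Sigma_c^+\to\Lambda_c^+$ | 160.6 | −1.48(12) | 75(12) | 75.5 | 74.1 | 65.6 |
| $\Xi_c'^+\to\Xi_c^+$ | 108.1 | −1.13(9) | 13.4(2.2) | 16.1 | 17.3 | 5.43 |
| $\Xi_c'^0\to\Xi_c^0$ | 106.0 | 0.23(8) | 0.53(37) | 0.098 | 0.011 | 0.46 |
| $\Sigma_c^{*+}\to\Lambda_c^+$ | 220.3 | 2.09(17) | 193(32) | 187 | 190 | 162 |
| $\Xi_c^{*+}\to\Xi_c^+$ | 171.4 | 1.59(13) | 53(9) | 65.3 | 72.7 | 21.6 |
| $\Xi_c^{*0}\to\Xi_c^0$ | 169.9 | −0.28(10) | 1.6(1.1) | 2.34 | 1.24 | 1.84 |
| $\Sigma_c^{*++}\to\Sigma_c^{++}$ | 63.6 | 1.05(13) | 1.18(28) | 1.96 | 1.96 | 1.20 |
| $\Sigma_c^{*+}\to\Sigma_c^+$ | 63.9 | −0.05(11) | <0.03 | 0.010 | 0.011 | 0.04 |
| $\Sigma_c^{*0}\to\Sigma_c^0$ | 63.9 | −1.15(8) | 1.43(21) | 1.47 | 1.41 | 0.49 |
| $\Xi_c^{*+}\to\Xi_c'^+$ | 66.1 | 0.11(10) | <0.06 | 0.009 | 0.006 | 0.07 |
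| $\Xi_c^{*0}\to\Xi_c'^0$ | 66.6 | −1.02(11) | 1.28(29) | 1.35 | 1.23 | 0.42 |
| $\Omega_c^{*0}\to\Omega_c^0$ | 69.8 | −0.89(6) | 1.11(16) | 1.25 | 1.13 | 0.32 |
| $\Xi_{cc}^{*++}\to\Xi_{cc}^{++}$ | 69.7 | −0.87(26) | 1.1(6) | 2.60 | 2.79 | – |
| $\Xi_{cc}^{*+}\to\Xi_{cc}^+$ | 69.7 | 1.14(18) | 1.8(6) | 1.75 | 2.17 | – |
| $\Omega_{cc}^{*+}\to\Omega_{cc}^+$ | 83.1 | 0.81(11) | 1.6(4) | 1.79 | 1.60 | – |
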